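\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\na}{\subseteq_{na}}
\newcommand{\ind}{\downarrow}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title{On the Main Gap in Generalized Baire Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isomorphism of models of cardinality $\kappa$ with no assumption on $\kappa^{<\kappa}$. For every regular $\kappa\ge 2^\omega$, the isomorphism relation of a countable complete theory is $\kappa$-Borel if and only if the theory is classifiable and shallow. If moreover $\kappa^\omega=\kappa$, then all orbits are $\kappa$-Borel if and only if the theory is classifiable. Below the continuum both equivalences are independent of ZFC: they hold in the random real model, and they fail in the Cohen model and under Martin's Axiom. This answers two questions of Hyttinen, Moreno and V\"a\"an\"anen.
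\end{abstract}

\maketitle

\section{Introduction}

We ask how much cardinal arithmetic is needed to read Shelah's Main Gap off the Generalized Baire Space. Throughout, $\kappa$ is an uncountable cardinal and $T$ is a complete theory with infinite models in a countable relational vocabulary. Structures with universe $\kappa$ are identified with their codes in $\kappa^\kappa$. We write $\Orb(M)$ for the set of copies of $M$ and $\cong_T$ for the isomorphism relation on the models of $T$. Following Hyttinen, Moreno and V\"a\"an\"anen \cite{HMV}, the \emph{$\kappa$-Borel} sets are those generated from the product topology by complements and unions of $\kappa$ sets. Our subject is the following pair of statements.
\begin{itemize}
\item[$(\mathrm I)_\kappa$] For all $T$, the relation $\cong_T$ is $\kappa$-Borel if and only if $T$ is classifiable and shallow.
\item[$(\mathrm O)_\kappa$] For all $T$, the orbit of every model of $T$ of cardinality $\kappa$ is $\kappa$-Borel if and only if $T$ is classifiable.
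\end{itemize}

For $\kappa^{<\kappa}=\kappa>2^\omega$, statement $(\mathrm I)_\kappa$ is due to Friedman, Hyttinen and Kulikov \cite{FHK}; see Mangraviti and Motto Ros \cite{MMR} for the inaccessible case and for bounds on the Borel rank. The assumption $\kappa^{<\kappa}=\kappa$ is dropped in \cite{HMV}. There it is shown that a non-classifiable theory has an orbit which is not $\kappa$-Borel whenever $\kappa$ is regular. In the other direction, \cite[Theorem 5.4]{HMV} gives $\kappa$-Borel orbits when $\kappa=\kappa^\omega$ is regular and $T$ is $\omega$-stable, NDOP and shallow. The relation $\cong_T$ is obtained only when such a theory has at most $\kappa$ models of size $\kappa$. Question 2 of that paper asks whether $(\mathrm I)_\kappa$ holds for regular $\kappa=\kappa^\omega$. Question 1 asks what happens to orbits at $\omega_1$ when $2^\omega=2^{\omega_1}=\omega_2$.

We prove $(\mathrm I)_\kappa$ for \emph{every} regular $\kappa\ge2^\omega$, and we show that this range cannot be extended below the continuum in ZFC. We also prove $(\mathrm O)_\kappa$ for every regular $\kappa=\kappa^\omega$.

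Section 2 contains the closure properties of $\kappa$-Borel sets that we use, and Section 3 recalls Shelah's structure theory. In Section 4 we complete the non-structure side: if $\kappa$ is regular and $T$ is classifiable and deep, then $\cong_T$ is not $\kappa$-Borel.

In Section 5 we show that if $\kappa^\omega=\kappa$, then all orbits of every classifiable theory are $\kappa$-Borel. Thus $\omega$-stability, shallowness and regularity can all be removed from \cite[Theorem 5.4]{HMV}, provided $T$ is classifiable.

In Section 6 we prove that $\cong_T$ is $\kappa$-Borel for classifiable shallow $T$ whenever $\kappa\ge2^\omega$ and $\cf(\kappa)>\omega$. Most of the work goes into the case $\kappa^\omega>\kappa$, which arises when the Singular Cardinal Hypothesis fails. A model then has too many countable submodels for a $\kappa$-Borel condition to run through them.

Section 7 treats $\kappa<2^\omega$. Under Martin's Axiom, and in the Cohen model, one fixed $\omega$-stable NDOP theory of depth two has a non-$\kappa$-Borel orbit for every such $\kappa$. After adding random reals to a model of GCH, both $(\mathrm I)_\kappa$ and $(\mathrm O)_\kappa$ hold for all regular $\kappa$. So the answer to Question 1 is independent of ZFC.

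We do not decide $(\mathrm O)_\kappa$ for deep theories when $2^\omega\le\kappa<\kappa^\omega$, and our non-structure results need $\kappa$ to be regular.

\section{$\kappa$-Borel constructions}

If $|S|\le\kappa$, the $\kappa$-Borel subsets of $\kappa^S$ are generated from the sets $\{x: x(i)=j\}$ by complements and $\kappa$-unions. A \emph{space} is a $\kappa$-Borel subset of some such $\kappa^S$.

\begin{defn}
Let $|S|\le\kappa$, and let $O(x)\subseteq S$ for each $x$ in a space. We say that $O(x)$ is \emph{Borel in $x$} if $\{x: s\in O(x)\}$ is $\kappa$-Borel for every $s\in S$.
\end{defn}

Elements, sequences, trees, structures and reals are treated as subsets of a suitable $S$. Being Borel in $x$ is preserved by substitution, by quantification over a fixed set of size at most $\kappa$, and by recursions of a fixed length below $\kappa^+$. Part (3) of the next lemma is a variant of \cite[Lemma 5.3]{HMV}.

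\begin{lemma}\label{calculus}
\mbox{}
\begin{enumerate}
\item If $O(x)\subseteq\kappa$ is Borel in $x$, so are its increasing enumeration, its order type and its cardinality.
\item If a pregeometry on a subset of $\kappa$ and subsets $Y,Y'$ of it are Borel in $x$, so are a basis of $Y$ over $Y'$ and $\dim(Y/Y')$.
\item Suppose $\cf(\kappa)>\omega$ and the tree $R(x)\subseteq\kappa^{<\omega}$ is Borel in $x$. Then the set of $x$ for which $R(x)$ has an infinite branch is $\kappa$-Borel, and on it the leftmost branch is Borel in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The enumeration in (1) is defined by recursion. For (2), keep those $y\in Y$ which are not in the closure of $Y'\cup(Y\cap y)$.

For (3), $R(x)$ has an infinite branch if and only if $R(x)\cap\delta^{<\omega}$ has one for some $\delta<\kappa$. The latter tree has fewer than $\kappa$ elements, so it has an infinite branch exactly when its root survives $\kappa$ rounds of deleting leaves. Applying this test above each element of $R(x)$ gives the leftmost branch.
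\end{proof}

\begin{defn}
Let $X$ be a space. A set $P\subseteq X\times\kappa^\omega$ is \emph{Suslin} if there is a tree $R(x)$ on $\kappa\times\kappa$, Borel in $x$, such that $(x,f)\in P$ if and only if $(f,g)$ is a branch of $R(x)$ for some $g$.
\end{defn}

We identify $(\kappa^\omega)^\omega$ with $\kappa^\omega$. As in the classical theory, Suslin sets are closed under $\kappa$-unions, countable intersections and existential quantification over $\kappa^\omega$. Every $\kappa$-Borel condition on $x$ and finitely many values of $f$ is Suslin. If $\cf(\kappa)>\omega$, then by Lemma \ref{calculus} the projection of a Suslin set to $X$ is $\kappa$-Borel, and a witness $f$ can be chosen Borel in $x$.

\begin{lemma}\label{balance}
\mbox{}
\begin{enumerate}
\item If $O(x,s)\subseteq\kappa$ is Borel in $x$ for each $s\in\kappa^n$, then the condition $O(x,f\restriction n)\subseteq\rng(f)$ is Suslin.
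\item Let $V,W\subseteq\kappa$ and colourings $c:V\to\kappa$ and $c':W\to\kappa$ be Borel in $x$. Then the following condition on $(x,f,f')$ is Suslin: there is a colour preserving bijection from $V\setminus\rng(f)$ onto $W\setminus\rng(f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition says that for some $\gamma<\omega_1$ the set has order type $\gamma$, and for each $\xi<\gamma$ its $\xi$th element is some $f(m)$.

(2) Call a colour class of the disjoint union $V\sqcup W$ \emph{balanced} if its two sides have the same cardinality. Let $Z=(V\cap\rng f)\sqcup(W\cap\rng f')$. We show that the bijection exists if and only if there is a countable $Y\supseteq Z$ such that
\begin{itemize}
\item $Y$ contains every unbalanced class and every countable class that it meets;
\item there is a colour preserving bijection between the two sides of $Y\setminus Z$.
\end{itemize}
By (1), the existence of such a $Y$ is a Suslin condition.

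Suppose the bijection exists. Then each unbalanced class is countable and meets $Z$. We get $Y$ by closing $Z$ under the bijection, its inverse, and countable classes. Conversely, given $Y$, a class not contained in $Y$ is balanced, and is either uncountable or disjoint from $Y$. So it stays balanced when $Y$ is removed, and the bijection inside $Y\setminus Z$ can be completed.
\end{proof}

\section{Decompositions}

In this section $T$ is classifiable, i.e.\ superstable, NDOP and NOTOP. We work in $T^{eq}$, inside a monster model. A set $X$ is \emph{dominated} by $Y$ over $A$ if $Z\ind_AY$ implies $Z\ind_AXY$. The following standard facts are used without mention (see \cite{Sh,Pi}).
\begin{itemize}
\item If $A\preceq C$, a type over $C$ which is orthogonal to $A$ is orthogonal to every set independent from $C$ over $A$.
\item If $A\subseteq Y$ is a model, a set atomic over $Y$ is dominated by $Y$ over $A$.
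\item Two realizations of regular types over a model which fork with each other dominate each other.
\end{itemize}

A \emph{class} is a non-orthogonality class of regular types. For $A\preceq N$, let $R(A)$ be the set of $a\in N$ such that $\tp(a/A)$ is regular. Forking over $A$ makes $R(A)$ a pregeometry, and this is the direct sum of its parts in the different classes. If $Q$ is a set of classes, $R_Q(A)$ is the part of $R(A)$ with class in $Q$. In a trivial class, an element which depends on an independent set forks with one member of that set.

Recall that $A\na N$ means the following: $A\preceq N$, and whenever a formula over $A$ has a solution in $N\setminus A$ and $F\subseteq A$ is finite, it has a solution in $A\setminus\mathrm{acl}(F)$. Unions of chains of such submodels are again such submodels. If $A\na N$ and $A\preceq W\preceq N$, then $A\na W$.

\begin{fact}[Shelah--Buechler \cite{SB}; see also {\cite[Chapter 8]{Pi}}]\label{na}
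\mbox{}
\begin{enumerate}
\item If $A\preceq N$ and $A\ne N$, then $R(A)\neq\emptyset$.
\item Every countable subset of $N$ is contained in a countable $A\na N$.
\item If $A\na N$ and $X\subseteq N$, there is $C\na N$ of size $|A|+|X|$ which contains $A\cup X$ and is dominated by $X$ over $A$.
\item If $A\na N$, $A\preceq W\preceq N$, and the class of $b\in R(W)$ is non-orthogonal to $A$, then there is $a\in R(A)$ of the same class with $a\ind_AW$.
\end{enumerate}
\end{fact}

\begin{fact}[Shelah {\cite[Chapters X--XII]{Sh}}; see also \cite{HHL,BHHL}]\label{prime}
\mbox{}
\begin{enumerate}
\item Over every independent tree of models there is a constructible, hence prime and atomic, model. It is minimal over the tree, and every regular type over it is non-orthogonal to some model of the tree.
\item If $\tp(a/A)$ is regular and non-trivial, and the model $C\supseteq Aa$ is dominated by $a$ over the model $A$, then no regular type over $C$ is orthogonal to $A$.
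\end{enumerate}
\end{fact}

\begin{defn}
A \emph{node} of $N$ is a triple $\nu=(B,A,a)$, where $A\na N$ is countable, $a\in A$, and one of the following holds:
\begin{itemize}
\item $B=\emptyset$, in which case $\nu$ is a \emph{root};
\item $B\na N$, $B\subseteq A$, $a\in R(B)$, and $A$ is dominated by $a$ over $B$.
\end{itemize}
The models come with enumerations of length $\omega$, so $\tp(\nu)$ is a real. Let $R(\nu)$ be the set of $b\in R(A)$ whose class is orthogonal to $B$; for a root, $R(\nu)=R(A)$. A \emph{successor of $\nu$ via $b\in R(\nu)$} is a node $(A,C,b)$.

A \emph{decomposition} of $N$ is a tree of nodes, starting from a root, in which the nodes immediately above each $\nu$ are successors of $\nu$, one via each element of some basis of $R(\nu)$.
\end{defn}

By Fact \ref{na}(3) there is a successor via every $b\in R(\nu)$.

\begin{fact}[\cite{Sh,SB}; see {\cite[Section 2]{HHL}}]\label{dec}
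The models of a decomposition of $N$ form an independent tree over which $N$ is prime and minimal. If $T$ is deep, some model has an infinite sequence of nodes, each a successor of the previous one. If $T$ is shallow, the trees of finite such sequences are well-founded, and their ranks are bounded by one countable ordinal.
\end{fact}

In particular, two models are isomorphic if some tree isomorphism between decompositions of them preserves the types of the nodes.

Let $N$ range over the models of $T$ with universe $\kappa$. A copy of $N^{eq}$ on $\kappa$ and its satisfaction relation are Borel in $N$, and nodes are elements of $\kappa^\omega$. By Lemma \ref{balance}(1), the condition $\rng(f)\na N$ is Suslin.

\begin{lemma}\label{choice}
Suppose $\cf(\kappa)>\omega$ and all projective sets of reals are $\kappa$-Borel. Then being a node is a $\kappa$-Borel condition on $(N,\nu)$, and the pregeometry $R(\nu)$ is Borel in $(N,\nu)$. A root containing a given countable sequence, and a successor of $\nu$ via $b$, can be chosen Borel in the data.
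\end{lemma}

\begin{proof}
For countable sequences, forking, regularity, orthogonality and domination are projective properties of the type. This gives the first two assertions. Domination of $C$ by $b$ over $A$ is tested on finite tuples from $C$. So, with $(N,\nu,b)$ as the parameter, being a successor is a Suslin condition on $C$, and we choose a witness by Lemma \ref{calculus}(3). Roots are chosen in the same way.
\end{proof}

\section{Isomorphism of uncountable models: the non-structure case}

\begin{fact}[{\cite[Theorems 4.4, 4.5 and Corollary 4.6]{HMV}}, using \cite{Sh220}]\label{hmv}
Let $\kappa$ be regular.
\begin{enumerate}
\item Suppose that for each $\alpha<\kappa^+$ there are non-isomorphic models of $T$ of size $\kappa$ which satisfy the same $L_{\kappa^+\kappa}$-sentences of quantifier rank at most $\alpha$. Then $\cong_T$ is not $\kappa$-Borel.
\item If $T$ is not classifiable, then the orbit of some model of $T$ of size $\kappa$ is not $\kappa$-Borel, and neither is $\cong_T$.
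\end{enumerate}
\end{fact}

For $\kappa^{<\kappa}=\kappa>2^\omega$ the next theorem is in \cite{FHK,MMR}. We give a proof which also covers $\kappa\le2^\omega$. Its second claim is a form of Shelah's method of quasi-isomorphisms.

\begin{thm}\label{deep}
If $\kappa$ is regular and $T$ is classifiable and deep, then $\cong_T$ is not $\kappa$-Borel.
\end{thm}

\begin{proof}
Fix an infinite sequence of nodes $(A_{n-1},A_n,a_n)$, $n<\omega$, as in Fact \ref{dec}. By Fact \ref{prime}(2), the types $\tp(a_{n+1}/A_n)$ are trivial. Given a tree $I$ of finite sequences, form an independent tree $(A_s,a_s)_{s\in I}$ in which each branch is a copy of an initial segment of this sequence. Write $A_{I'}=\bigcup_{s\in I'}A_s$, and let $M(I)$ be constructible over $A_I$. The cone $\bigcup_{v\ge s}A_v$ is dominated by $a_s$ over $A_{s^-}$, where $s^-$ is the predecessor of $s$.

For $0<\beta<\kappa^+$, let $I_\beta$ be the tree of sequences $((\xi_k,i_k))_{k<n}$ with $\beta>\xi_0>\xi_1>\cdots$ and $i_k<\kappa$. It has size $\kappa$ and rank $\beta$, and each element has $\kappa$ immediate successors of every smaller rank. Let $I=I_\beta$ and $J=I_{\beta'}$, and write $(B_t,b_t)_{t\in J}$ for the tree of $M(J)$. By Fact \ref{hmv}(1), the following two claims suffice.

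\begin{claim}
If $\beta,\beta'\ge\kappa\cdot\alpha$, then $M(I)$ and $M(J)$ satisfy the same $L_{\infty\kappa}$-sentences of quantifier rank at most $\alpha$.
\end{claim}

\begin{proof}
An isomorphism $f:I'\to J'$ between subtrees of size less than $\kappa$ is \emph{$\gamma$-good} if $\min(\rk s,\kappa\cdot\gamma)=\min(\rk f(s),\kappa\cdot\gamma)$ for all $s\in I'$. Let $\gamma'<\gamma$, and let $I''\supseteq I'$ be a subtree of size less than $\kappa$. Collapse the ranks $\ge\kappa\cdot\gamma'$ occurring in $I''$ onto an initial segment of $[\kappa\cdot\gamma',\kappa\cdot\gamma'+\kappa)$, and fix the smaller ranks. Sending each new element to a new element of the collapsed rank extends $f$ to a $\gamma'$-good map on $I''$.

Let $F_\gamma$ consist of the elementary maps $g:P\to M(J)$ such that, for some $\gamma$-good $f:I'\to J'$, the model $P\preceq M(I)$ is prime over $A_{I'}$ and $g$ extends the map $A_{I'}\to B_{J'}$ induced by $f$. The definition is symmetric, and $F_\alpha\ne\emptyset$.

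Let $g\in F_\gamma$, $\gamma'<\gamma$, and let $X\subseteq M(I)$ have size less than $\kappa$. Closing off in the construction of $M(I)$ gives a subtree $I''\supseteq I'$ of size less than $\kappa$ and a model $P'\supseteq P\cup X$ constructible over $A_{I''}$. Extend $f$ to $I''$ as above. Since $P$ is atomic over $A_{I'}$ and $\tp(A_{I''}/A_{I'})$ is finitely satisfiable in $A_{I'}$, the union of $g$ and the map induced on $A_{I''}$ is elementary.

Put $P_s=P$ for $s\in I'$. For $s\in I''\setminus I'$, let $P_s\preceq P'$ be prime over $P_{s^-}\cup A_s$. Extend the map to each $P_s$, level by level. By domination, both the $P_s$ and their images form independent trees, so the union of these maps is elementary. It extends to a model prime over the $P_s$, which is $P'$ by minimality. Thus $g$ has an extension in $F_{\gamma'}$ defined on $X$.
\end{proof}

\begin{claim}
If $M(I)\cong M(J)$, then $\beta=\beta'$.
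\end{claim}

\begin{proof}
We may assume $M(I)=M(J)=M$. For a countable $K\na M$, let $I_K=\{s: A_s\subseteq K\}$, and let $\partial_KI$ be the set of minimal elements of $I\setminus I_K$. Call $K$ \emph{closed} if $I_K\ne\emptyset$ and $K\ind_{A_{I_K}}A_I$, and likewise for $J$. Every countable set is contained in a closed $K$.

Let $K$ be closed. The cone above $s\in\partial_KI$ is independent from $K$ over $A_{s^-}$, and these cones are independent over $K$. By Fact \ref{na}(3) and minimality, $M$ is dominated by $A_I$ over $K$. Hence $\{a_s:s\in\partial_KI\}$ is a basis of $R(K)$, and so is $\{b_t:t\in\partial_KJ\}$. By triviality, each such $a_s$ forks over $K$ with exactly one such $b_t$. We show by induction on $\rk t$, for all closed $K$ at once, that then $\rk s\le\rk t$.

Take a closed $K'\supseteq K\cup A_s\cup B_t$, and let $\gamma<\rk s$. Some immediate successor $s'$ of $s$ of rank $\gamma$ lies in $\partial_{K'}I$. Let $t'\in\partial_{K'}J$ correspond to it. Then $q=\tp(a_{s'}/A_s)$ is non-orthogonal to $B_{t'^-}$.

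Suppose $t'$ is not above $t$. Then $B_{t'^-}\ind_Kb_t$, so $B_{t'^-}\ind_KA_s$ by domination, and thus $B_{t'^-}\ind_{A_{s^-}}A_s$. As $q$ is orthogonal to $A_{s^-}$, it is orthogonal to $B_{t'^-}$, a contradiction. So $t'>t$, and $\gamma\le\rk t'<\rk t$ by the induction hypothesis.

Finally, for every $\gamma<\beta$ some $s\in\partial_KI$ has rank $\gamma$, so $\gamma<\beta'$. By symmetry $\beta=\beta'$.
\end{proof}

This proves the theorem.
\end{proof}

\section{Orbits of uncountable models: the structure case}

\begin{thm}\label{orbits}
If $\kappa^\omega=\kappa$ and $T$ is classifiable, then $\Orb(M)$ is $\kappa$-Borel for every model $M$ of $T$ of size $\kappa$.
\end{thm}

It is known that countable tuples and dimensions determine the models of a classifiable theory; see the introduction of \cite{BH}. We combine relative dimensions, used much as in \cite[Section 5]{HMV}, with Scott's stabilization argument \cite{Sc}. For use in Section 7 we work under a weaker hypothesis than $\kappa^\omega=\kappa$.

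\begin{defn}
We say that $\kappa$ has the \emph{projection property} if $\cf(\kappa)>\omega$ and the projection to $\kappa^\kappa$ of every $\kappa$-Borel subset of $\kappa^\kappa\times\kappa^\omega$ is $\kappa$-Borel.
\end{defn}

Assume this property, so that Lemma \ref{choice} applies, and let $T$ be classifiable. Choose, Borel in $M$, nodes $\pi_s$ of $M$ indexed by a subtree of $\kappa^{<\omega}$. Here $\pi_\emptyset$ is a root, and $\pi_{s^\frown a}$ is a successor of $\pi_s$ via $a$, for every $a\in R(\pi_s)$.

For each model $N$ we define sets $\Phi^\alpha_s(N)$ of nodes of $N$, decreasing in $\alpha$. Let $\Phi^0_s(N)$ consist of the nodes of type $\tp(\pi_s)$, and take intersections at limits. For $a\in R(\pi_s)$ put
\begin{align*}
X^\alpha_{s,a}(\nu)&=\{b\in R(\nu):\text{some successor of $\nu$ via $b$ is in }\Phi^\alpha_{s^\frown a}(N)\},\\
d^\alpha_{s,a}(\nu)&=\dim\Big(X^\alpha_{s,a}(\nu)\Big/\bigcup_{a'<a}X^\alpha_{s,a'}(\nu)\Big).
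\end{align*}
Let $\nu\in\Phi^{\alpha+1}_s(N)$ if $\nu\in\Phi^\alpha_s(N)$, the sets $X^\alpha_{s,a}(\nu)$ cover $R(\nu)$, and $d^\alpha_{s,a}(\nu)=d^\alpha_{s,a}(\pi_s)$ for all $a$. The right hand side is computed in $M$.

By induction on $\alpha<\kappa^+$, we have $\pi_s\in\Phi^\alpha_s(M)$, the sets $\Phi^\alpha_s(N)$ are preserved by isomorphisms of $N$, and $\nu\in\Phi^\alpha_s(N)$ is a $\kappa$-Borel condition on $(M,N,\nu)$.

\begin{lemma}\label{scott}
Suppose $\kappa$ has the projection property and $T$ is classifiable.
\begin{enumerate}
\item If there is $\alpha<\kappa^+$ such that $\Phi^\alpha_s(M)=\Phi^{\alpha+1}_s(M)$ for all $s$, then $\Orb(M)$ is $\kappa$-Borel.
\item If $T$ is shallow, then $\cong_T$ is $\kappa$-Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\Phi^{\alpha+1}_s(M)$ and $\nu\in\Phi^{\alpha+1}_s(N)$. For each $a$, choose a basis of $X^\alpha_{s,a}(\mu)$ over the earlier sets, and do the same for $\nu$. The two bases have the same size, and their unions over $a$ are bases of $R(\mu)$ and $R(\nu)$. Hence:
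\begin{itemize}
\item[$(*)$] There is a bijection between bases of $R(\mu)$ and $R(\nu)$ such that corresponding elements give successors in $\Phi^\alpha_{s^\frown a}(M)$ and $\Phi^\alpha_{s^\frown a}(N)$ for the same $a$.
\end{itemize}

(1) Consider the models $N$ such that $\Phi^\alpha_\emptyset(N)\neq\emptyset$ and $\Phi^\alpha_s(N)=\Phi^{\alpha+1}_s(N)$ for all $s$. They form a $\kappa$-Borel set containing $\Orb(M)$. For such an $N$ we can apply $(*)$ indefinitely, starting from $\pi_\emptyset$ and a member of $\Phi^\alpha_\emptyset(N)$. This gives decompositions of $M$ and $N$ with the same types, so $M\cong N$.

(2) Let $\delta<\omega_1$ exceed the bound in Fact \ref{dec}. If $M\cong N$, then $\Phi^\delta_\emptyset(N)\ne\emptyset$. Conversely, if $\Phi^\delta_\emptyset(N)\ne\emptyset$, we iterate $(*)$, keeping each pair of nodes in $\Phi^{\rk(s)+1}_s$ for some $s$, and obtain $M\cong N$.
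\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
As $\kappa^\omega=\kappa$, we have $\cf(\kappa)>\omega$, and a projection along $\kappa^\omega$ is a union of $\kappa$ sections. There are at most $\kappa$ pairs $(s,\nu)$, so the decreasing sequence $(\Phi^\alpha_s(M))_s$ stabilizes at some $\alpha<\kappa^+$. Apply Lemma \ref{scott}(1).
\end{proof}

Together with Fact \ref{hmv}(2), this gives:

\begin{cor}
If $\kappa$ is regular and $\kappa^\omega=\kappa$, then $(\mathrm O)_\kappa$ holds.
\end{cor}

\section{Isomorphism of uncountable models: the structure case}

\begin{thm}\label{main}
Suppose $\kappa\ge2^\omega$ and $\cf(\kappa)>\omega$. If $T$ is classifiable and shallow, then $\cong_T$ is $\kappa$-Borel. Hence so is the orbit of every model of $T$ of size $\kappa$.
\end{thm}

We keep these hypotheses throughout the section. The projection property is no longer at hand, so we must express isomorphism by a Suslin condition on a countable submodel. Since $\kappa\ge2^\omega$, \emph{every} property of the type of a countable sequence is Suslin. The difficulty lies in the dimensions over a countable model. We shall move each of them to a model that depends on only finitely many choices.

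\subsection*{Hulls}
Maximal dominated extensions are studied by Hart, Hrushovski and Laskowski in \cite{HHL2}. We need no uniqueness theorem for them, only the following three lemmas, in which $N$ may have any cardinality.

\begin{defn}
Let $E\na N$ be countable and $a\in R(E)$. A \emph{hull} of $a$ over $E$ is a maximal set $U$, with $Ea\subseteq U\subseteq N$, which is dominated by $a$ over $E$. It \emph{has type} $\tau$ if $\tp(E,U,a)=\tau$ for some enumeration of $U$.
\end{defn}

By Fact \ref{na}(3), $U\na N$. Notice that $U$ is a hull of every element of $U\cap R(E)$.

\begin{lemma}\label{hull}
Let $E\na N$ be countable.
\begin{enumerate}
\item Suppose $E\preceq U\preceq N$ and $U$ is dominated over $E$ by $a\in U\cap R(E)$. Then $U$ is a hull if and only if no element of $R(U)$ has class orthogonal to $E$.
\item Let $\nu=(B,E,a)$ be a node, $J$ a basis of $R(\nu)$, and $U_b$ a hull of $b$ over $E$ for $b\in J$. Let $W\preceq N$ be prime over $E\cup\bigcup_bU_b$. Then $W=N$ if $\nu$ is a root, and otherwise $W$ is a hull of $a$ over $B$.
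\item Let $J$ be a basis of $R(E)$, with hulls $U_b$ for $b\in J$. A permutation of $J$ which preserves the types of these hulls extends to an automorphism of $N$ over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b\in R(U)$ has class orthogonal to $E$, then $Ub$ is dominated by $a$, so $U$ is not a hull. Conversely, suppose $U$ is properly contained in a hull $U'$, and take $b\in R(U)\cap U'$. If its class were non-orthogonal to $E$, Fact \ref{na}(4), applied in $U'$, would give an element of $U'\setminus E$ independent from $a$ over $E$. This contradicts domination.

(2) The $U_b$ are independent over $E$, and $W$ is dominated by $J$ over $E$. If $\nu$ is not a root, then $\tp(J/E)$ is orthogonal to $B$, so $W$ is dominated by $a$ over $B$.

Suppose the conclusion fails. By (1) and Fact \ref{na}(1), there is $c\in R(W)$ whose class $q$ is orthogonal to $B$ (with no requirement if $\nu$ is a root). If $q$ is non-orthogonal to $E$, Fact \ref{na}(4) contradicts the maximality of $J$. Otherwise, by Fact \ref{prime}(1), $q$ is non-orthogonal to some $U_b$. Then $q$ occurs in $R(U_b)$ by Fact \ref{na}(4), contradicting (1).

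(3) The isomorphisms between the hulls have an elementary union. By (2), $N$ is prime over its domain, so the union extends to an elementary embedding of $N$ into itself. By (2) again, this embedding is onto.
\end{proof}

By (1) and Fact \ref{prime}(2), the hulls of a non-trivial $a\in R(E)$ are exactly the countable models $C$ for which $(E,C,a)$ is a node.

\begin{lemma}\label{change}
Let $E\subseteq L$ be countable, with $E,L\na N$.
\begin{enumerate}
\item Suppose $E\preceq H\preceq N$, $H$ is dominated over $E$ by $a\in H\cap R(E)$, $H\ind_EL$, and $W\preceq N$ is prime over $L\cup H$. Then $H$ is a hull of $a$ over $E$ if and only if $W$ is a hull of $a$ over $L$.
\item Let $W$ be a hull over $L$ of an element whose class is non-orthogonal to $E$. Then $W$ is prime over $L\cup H$ for some hull $H$ over $E$ with $H\ind_EL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The model $W$ is dominated by $a$ over $L$, so we can use Lemma \ref{hull}(1) on both sides. A class which occurs in $R(W)$ and is orthogonal to $L$ is non-orthogonal to $H$, by Fact \ref{prime}(1). If $H$ is a hull, this class occurs in $R(H)$ by Fact \ref{na}(4), which is impossible. Conversely, suppose $b\in R(H)$ has class orthogonal to $E$. This class is orthogonal to $L$, so $b\ind_HL$ and hence $b\ind_HW$. Then $b$ shows that $W$ is not a hull.

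(2) Fact \ref{na}(4), applied in $W$, gives $a\in W\cap R(E)$ with $a\ind_EL$. Let $H$ be a hull of $a$ over $E$ computed in $W$. By (1), applied in $W$, a submodel of $W$ prime over $L\cup H$ is a hull of $a$ over $L$ in $W$, so it equals $W$. By (1), applied in $N$, the model $H$ is a hull in $N$.
\end{proof}

\begin{lemma}\label{local}
Let $E\subseteq L$ be as above, $Q$ a set of classes non-orthogonal to $E$, $J$ a basis of $R_Q(E)\cap L$, and $Y\subseteq R_Q(E)$.
\begin{enumerate}
\item $Y$ is independent over $J$ in the pregeometry $R(E)$ if and only if $Y$ is independent over $E$ and $Y\ind_EL$.
\item $Y$ is a basis of $R_Q(E)$ over $J$ if and only if $y\ind_EL$ for all $y\in Y$ and $Y$ is a basis of $R_Q(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $J$ to a basis $J'$ of $R(E)\cap L$. By Lemma \ref{hull}(2), applied in $L$, the model $L$ is dominated by $J'$ over $E$. The elements of $J'\setminus J$ have classes outside $Q$, and (1) follows. By Lemma \ref{change}(2), each element of $R_Q(L)$ forks over $L$ with some $a\in R_Q(E)$ such that $a\ind_EL$. Together with (1), this gives (2).
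\end{proof}

\subsection*{A skeleton for $N$}
From now on $M$ and $N$ have universe $\kappa$. By recursion on the length of $t\in\kappa^{<\omega}$ we choose, Borel in $N$, the following objects:
\begin{itemize}
\item an enumerated countable $L_t\na N$ and a basis $J_t$ of $R(L_t)$;
\item for each non-trivial $b\in J_t$, a node $(L_t,C,b)$, whose type we call the \emph{label} of $b$.
\end{itemize}
Let $F_t(\ell)$ consist of all elements of $J_t$ with label $\ell$ if there are countably many, and of the first $\omega$ of them otherwise. For a set $\Lambda$ of labels, let $F_t(\Lambda)=\bigcup_{\ell\in\Lambda}F_t(\ell)$. We require that $L_t\cup\{c\}\subseteq L_{t^\frown c}$, and that for all $t'\subseteq t$:
\begin{itemize}
\item $R(L_{t'})\cap L_t$ lies in the closure of $J_{t'}\cap L_{t^\frown c}$;
\item $F_{t'}(\ell)\subseteq L_{t^\frown c}$ whenever $\ell$ is the label of an element of $J_{t'}\cap L_t$.
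\end{itemize}
Lemmas \ref{calculus} and \ref{choice} allow these choices.

For $g\in\kappa^\omega$ let $L_g=\bigcup_nL_{g\restriction n}$. Then $L_g\na N$, and $J_t\cap L_g$ is a basis of $R(L_t)\cap L_g$ for every $t\subset g$. By Lemma \ref{local}, $J_t\setminus L_g$ is a basis for the part of $R(L_g)$ whose classes are non-orthogonal to $L_t$.

Let $\nu=(B,A,a)$ be a node with $A\subseteq L_g$. The \emph{pattern} $\rho(\nu,g)$ is the type of $(\nu,L_{g\restriction0},L_{g\restriction1},\dots)$. Let $Q$ be the set of classes non-orthogonal to $A$ and, unless $\nu$ is a root, orthogonal to $B$. Thus $R(\nu)=R_Q(A)$. By superstability, $Q$ is the disjoint union of the sets
$$Q_n=\{q\in Q: n\text{ is least such that $q$ is non-orthogonal to }L_{g\restriction n}\}.$$
For $t=g\restriction n$, whether the class of $b\in R(L_t)$ lies in $Q_n$ depends only on the pattern, $n$ and $\tp(L_t,b)$. We say that $c\in R(A)$ and $b\in R(L_t)$ are \emph{linked over $L_g$} if $c\ind_AL_g$, $b\ind_{L_t}L_g$, and $c$ forks with $b$ over $L_g$.

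\begin{defn}
Let $\rho$ be a pattern, $t\in\kappa^n$, and $\tau$ the type of a triple $(A,U,c)$, where $\tp(c/A)$ is regular and the model $U\supseteq Ac$ is dominated by $c$ over $A$. An element $b\in R(L_t)$ \emph{carries $\tau$ for $\rho$} if there are a hull $H$ of $b$ over $L_t$ in $N$ and, in the monster model,
\begin{itemize}
\item a realization $((B',A',a'),L'_0,L'_1,\dots)$ of $\rho$ with $L'_n=L_t$ and $H\ind_{L_t}L'$, where $L'=\bigcup_mL'_m$;
\item a realization $(A',U',c')$ of $\tau$ with $U'\ind_{A'}L'$;
\item a model which is prime both over $L'\cup H$ and over $L'\cup U'$.
\end{itemize}
\end{defn}

This definition refers to $\rho$ and $t$, but not to $\nu$ or $g$.

\begin{lemma}\label{transport}
Let $\rho=\rho(\nu,g)$, where $\nu=(B,A,a)$, and let $t\subset g$.
\begin{enumerate}
\item If $b\in R(L_t)$ carries $\tau$ for $\rho$ and $b\ind_{L_t}L_g$, then $b$ is linked over $L_g$ to some $c\in R(A)$ which has a hull of type $\tau$ over $A$.
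\item Suppose $c\in R(A)$ has a hull of type $\tau$ over $A$, $c\ind_AL_g$, and the class of $c$ is non-orthogonal to $L_t$. Then $c$ is linked over $L_g$ to some $b\in R(L_t)$ which carries $\tau$ for $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $H\ind_{L_t}L_g$. By stationarity we may take the realization of $\rho$ in the definition to be the one given by $\nu$ and $g$. Embed the prime model into $N$ over $L_g\cup H$. By Lemma \ref{change}(1), its image is a hull over $L_g$. By the other direction of that lemma, the image of $U'$ is a hull over $A$. The image of $c'$ is the required element.

(2) Let $U$ be the hull, and let $W\preceq N$ be prime over $L_g\cup U$. By Lemma \ref{change}, $W$ is a hull over $L_g$, and it is prime over $L_g\cup H$ for a hull $H$ of some $b\in R(L_t)$ with $H\ind_{L_t}L_g$. This $b$ is as required.
\end{proof}

\subsection*{A decomposition of $M$}
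Fix a well-ordering $\prec$, of length at most $2^\omega$, of the types of nodes. Choose a decomposition $(\mu_u)_{u\in I}$ of $M$, with $I\subseteq\kappa^{<\omega}$ and $\mu_u=(M_{u^-},M_u,a_u)$. Write $S(u)$ for the set of immediate successors of $u$. We require:
\begin{itemize}
\item[(G)] If $\mu_u$ has a successor of type $d$ via $c$, then $c$ lies in the closure of $\{a_v: v\in S(u),\ \tp(\mu_v)\preceq d\}$.
\end{itemize}
To achieve (G), go through the types $d$ in order, each time extending the independent set as far as possible by elements with a successor of type $d$. Having such a successor is the projection of a Suslin condition, so the decomposition is Borel in $M$.

The tree $I$ is well-founded. By recursion on rank, let $M^u\preceq M$ be prime over $M_u\cup\bigcup_{v\in S(u)}M^v$. By Lemma \ref{hull}(2), $M^\emptyset=M$, and for $u\ne\emptyset$ the model $M^u$ is a hull of $a_u$ over $M_{u^-}$. Let $\tau_u$ be its type. The models $M^u$ and the types $\tau_u$ need not be Borel in $M$.

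A node $\nu=(B,A,a)$ of $N$ \emph{fits} $u$ if the map $\mu_u\mapsto\nu$ extends to an elementary map from $M^u$ onto a hull of $a$ over $B$, or onto $N$ when $u=\emptyset$.

\begin{prop}\label{sandwich}
For each $u\in\kappa^{<\omega}$ there is a Suslin condition $\nu\in P_u(M,N)$ such that, whenever $u\in I$:
\begin{enumerate}
\item[(a)] $G(\mu_u)\in P_u(M,N)$ for every isomorphism $G:M\to N$;
\item[(b)] every $\nu\in P_u(M,N)$ fits $u$.
\end{enumerate}
\end{prop}

\begin{proof}
The set of $M$ for which $u$ has a given countable rank in $I$ is $\kappa$-Borel. We define $P_u$ on each of these sets by induction on the rank, for all $u$ at once, and take the union. So we may assume that $P_v$ is available for $v\in S(u)$.

For $v,w\in S(u)$ of trivial class, let $v\approx w$ if some automorphism of $M$ over $M_u$ sends $a_v$ to an element which forks with $a_w$ over $M_u$. This is an equivalence relation. It satisfies:
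\begin{itemize}
\item[$(\dagger)$] If some $c\in R(M_u)$ forks with $a_w$ over $M_u$ and has a hull of type $\tau_v$, then $v\approx w$.
\end{itemize}
Indeed, if $v\ne w$, then $a_v$ and $c$ are independent, and Lemma \ref{hull}(3) exchanges them. By $(\dagger)$ and the induction hypothesis, $v\approx w$ holds if and only if $P_v(M,M)$ contains a successor of $\mu_u$ via an element which forks with $a_w$. Hence $\approx$ is Borel in $M$.

Let $\rho$ be a pattern whose first part is $\tp(\mu_u)$, and let $t\in\kappa^n$. For $v\in S(u)$, transfer $\tp(a_v/M_u)$ along $\mu_u\mapsto\nu$ and call its class the class of $v$. Whether this class lies in $Q_n$ depends only on $\rho$, $n$ and $\tp(\mu_v)$. We attach the following objects to $(\rho,t)$.
\begin{itemize}
\item $V_n^0$ and $V_n^1$ are the sets of $v\in S(u)$ whose class lies in $Q_n$ and is, respectively, non-trivial or trivial.
\item $Y_d$ is the set of non-trivial $b\in R_{Q_n}(L_t)$ which carry the node type $d$ for $\rho$. For a countable set $\Lambda$ of labels,
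$$m_d(\Lambda)=\dim\Big(Y_d\Big/\bigcup_{d'\prec d}Y_{d'}\cup F_t(\Lambda)\Big).$$
\item $W_n$ is the set of trivial elements of $J_t\cap R_{Q_n}(L_t)$.
\item For $b\in W_n$, $\Gamma(b)$ is the set of $v\in V^1_n$ for which there are a node $\nu'$ and $g'\supset t$ with $\rho(\nu',g')=\rho$, and a successor of $\nu'$ in $P_v(M,N)$ via an element linked to $b$ over $L_{g'}$.
\end{itemize}
These objects are Borel in $(M,N)$. For $Y_d$, this is because the hulls of a non-trivial $b$ are countable and only their types matter. For $\Gamma$, it is because we project a Suslin condition.

Now let $\nu=(B,A,a)$ belong to $P_u(M,N)$ if it is a node of type $\tp(\mu_u)$ and there are $g\in\kappa^\omega$, a countable $Z\subseteq S(u)$, and successors $(A,C_v,c_v)\in P_v(M,N)$ of $\nu$ for $v\in Z$, such that the following hold with $L=L_g$.
\begin{enumerate}
\item[(P1)] $A\subseteq L$, and $(c_v)_{v\in Z}$ lists a basis of $R(\nu)\cap L$ without repetitions.
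\item[(P2)] For all $n$ and $d$, exactly $m_d(\Lambda_n)$ elements $v\in V^0_n\setminus Z$ have $\tp(\mu_v)=d$. Here $\Lambda_n$ is the set of labels occurring in $J_{g\restriction n}\cap L$.
\item[(P3)] For all $n$ there is a bijection $h_n:V^1_n\setminus Z\to W_n\setminus L$ such that $\Gamma(h_n(v))$ is the $\approx$-class of $v$.
\end{enumerate}
In (P2) and (P3) we use the objects attached to $\rho=\rho(\nu,g)$ and $t=g\restriction n$.

\begin{claim}
The condition $\nu\in P_u(M,N)$ is Suslin.
\end{claim}

\begin{proof}
Being a node is Suslin, and (P1) is a property of the type of a countable sequence. There are at most $2^\omega$ possibilities for $\rho$ and $(\Lambda_n)_{n<\omega}$, and it is a Suslin condition that they take given values. So we may fix them. For each $n$ there are $\kappa$ possibilities for $g\restriction n$. Once this is fixed too, the $n$th instances of (P2) and (P3) are covered by Lemma \ref{balance}(2). For (P2), compare $V_n^0$ with the set $\{(d,i):i<m_d(\Lambda_n)\}$, coloured by $d$. For (P3), the colours are the $\approx$-classes, with one extra colour for those $b$ for which $\Gamma(b)$ is not an $\approx$-class.
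\end{proof}

The next claim recovers information about $\nu$ from the objects attached to $(\rho,t)$.

\begin{claim}\label{meaning}
Let $\rho=\rho(\nu,g)$, $t=g\restriction n$ and $L=L_g$.
\begin{enumerate}
\item Let $Y^*_d=\{b\in Y_d:b\ind_{L_t}L\}$. The sets $Y_d^*$ span the non-trivial part of $R_{Q_n}(L)$, and $m_d(\Lambda_n)$ is the dimension of $Y^*_d$ over $\bigcup_{d'\prec d}Y^*_{d'}$ in $R(L)$.
\item If $b\in W_n\setminus L$ and $v\in\Gamma(b)$, then $b$ is linked over $L$ to some $c\in R(A)$ with a hull of type $\tau_v$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) By Lemma \ref{change}(2), each non-trivial element of $R_{Q_n}(L)$ forks over $L$ with some $c\in R(A)$ such that $c\ind_AL$. The hulls of $c$ are countable, so by Lemma \ref{transport}(2), $c$ is linked to an element of some $Y^*_d$. This gives the first assertion.

By the construction of the skeleton, for each label $\ell\in\Lambda_n$ the model $L$ contains all elements of $J_t$ with label $\ell$ if there are countably many, and exactly $\aleph_0$ of them otherwise. So some label preserving permutation of the non-trivial elements of $J_t$ maps those in $L$ onto $F_t(\Lambda_n)$. By Lemma \ref{hull}(3) it extends to an automorphism of $N$ over $L_t$, and this automorphism preserves each $Y_d$. Trivial elements do not affect these dimensions. Hence we may replace $F_t(\Lambda_n)$ by $J_t\cap L$ in the definition of $m_d(\Lambda_n)$. Now apply Lemma \ref{local}(1).

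(2) Let $\nu'$ and $g'$ witness $v\in\Gamma(b)$. By (b) for $v$ and Lemma \ref{transport}(2), some $b'\in R(L_t)$ carries $\tau_v$ for $\rho$, is independent from $L_{g'}$ over $L_t$, and forks with $b$ over $L_{g'}$. By triviality, $b'$ forks over $L_t$ with some $b''\in J_t$. Then $b''\notin L_{g'}$, and $b''$ forks with $b$ over $L_{g'}$. As $J_t\setminus L_{g'}$ is independent over $L_{g'}$, we get $b''=b$. Thus $b'$ and $b$ dominate each other over $L_t$. Since $b\ind_{L_t}L$, also $b'\ind_{L_t}L$, and Lemma \ref{transport}(1) applies to $b'$.
\end{proof}

\begin{claim}
Every $\nu\in P_u(M,N)$ fits $u$.
\end{claim}

\begin{proof}
For $v\in Z$, the element $c_v$ has a hull of type $\tau_v$ by the induction hypothesis. We find such an element $c_v\in R(\nu)$, with $c_v\ind_AL$, for each $v\in S(u)\setminus Z$.

Fix $n$. For each $d$, choose a basis of $Y_d^*$ over $\bigcup_{d'\prec d}Y^*_{d'}$. By (P2) and Claim \ref{meaning}(1), it can be indexed by the $v\in V^0_n\setminus Z$ with $\tp(\mu_v)=d$. For these $v$ we have $M^v=M_v$, so $\tau_v=d$. Lemma \ref{transport}(1) gives elements $c_v$ linked to the members of the basis. For $v\in V_n^1\setminus Z$, let $c_v$ be linked to $h_n(v)$ as in Claim \ref{meaning}(2).

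The elements $c_v$ with $v\in(V^0_n\cup V_n^1)\setminus Z$ form a basis of $R_{Q_n}(L)$. Hence $(c_v)_{v\notin Z}$ is a basis of $R_Q(L)$. By (P1) and Lemma \ref{local}(2), $(c_v)_{v\in S(u)}$ is a basis of $R(\nu)$. By independence, the map $\mu_u\mapsto\nu$ and the isomorphisms from the $M^v$ onto the chosen hulls have an elementary union. It extends to $M^u$, and Lemma \ref{hull}(2) identifies the image.
\end{proof}

\begin{claim}
If $G:M\to N$ is an isomorphism, then $\nu=G(\mu_u)$ is in $P_u(M,N)$.
\end{claim}

\begin{proof}
Let $c_v=G(a_v)$ for $v\in S(u)$. These elements form a basis of $R(\nu)$. Closing off in $\omega$ steps, choose $g$ so that $A\subseteq L=L_g$ and each element of $R(\nu)\cap L$ lies in the closure of the $c_v$ that belong to $L$. Let $Z=\{v:c_v\in L\}$, and use the successors $G(\mu_v)$, which lie in $P_v(M,N)$. Then (P1) holds. By Lemma \ref{local}(2), $(c_v)_{v\notin Z}$ is a basis of $R_Q(L)$.

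Fix $n$ and $d$. We show that the sets
$$\bigcup_{d'\preceq d}Y^*_{d'}\qquad\text{and}\qquad\{c_v:v\in V^0_n\setminus Z,\ \tp(\mu_v)\preceq d\}$$
have the same closure in $R(L)$. By Lemma \ref{transport}(2), each element of the second set is linked to an element of the first. By Lemma \ref{transport}(1), each element of the first is linked to some $c\in R(\nu)$ via which $\nu$ has a successor of type $\preceq d$. By (G), this $c$ lies in the closure of the second set in $R(L)$. So the closures agree, and (P2) follows from Claim \ref{meaning}(1).

Both $\{c_v:v\in V^1_n\setminus Z\}$ and $W_n\setminus L$ are bases of the trivial part of $R_{Q_n}(L)$. So there is a bijection $h_n$ such that $c_w$ is linked to $h_n(w)$. Let $b=h_n(w)$. If $v\approx w$, as witnessed by the automorphism $\sigma$, then $G\sigma(\mu_v)\in P_v(M,N)$ shows that $v\in\Gamma(b)$.

Conversely, let $v\in\Gamma(b)$, and take $c$ as in Claim \ref{meaning}(2). By triviality, $c$ forks over $A$ with some $c_{w'}$. Since $c\ind_AL$ and $c$ forks with $c_w$ over $L$, we have $w'=w$. Applying $(\dagger)$ to $G^{-1}(c)$ gives $v\approx w$. This proves (P3).
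\end{proof}

This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{sandwich}, $M\cong N$ if and only if $P_\emptyset(M,N)\ne\emptyset$. This is the projection of a Suslin set, so it is $\kappa$-Borel. The orbits are sections of $\cong_T$.
\end{proof}

Theorems \ref{deep} and \ref{main} and Fact \ref{hmv}(2) give our main result.

\begin{cor}\label{gap}
Let $\kappa\ge2^\omega$ be regular. Then $\cong_T$ is $\kappa$-Borel if and only if $T$ is classifiable and shallow.
\end{cor}

\section{Orbits below the continuum}

Let $T_*$ be the following theory. There are pairwise disjoint unary predicates $D$, $P_s$ and $E_s$, for $s\in2^{<\omega}$. The set $D$ is infinite, and each $P_s$ has two elements. For each $s$, a ternary relation is the graph of a map from $E_s$ onto $D\times P_s$ with infinite fibres.

Every model has an elementary extension in which $D$, all fibres, and the set of elements outside the predicates have the same large cardinality. Such a model is determined by that cardinality, so $T_*$ is complete. Its automorphisms over a countable submodel have countably many orbits, so $T_*$ is $\omega$-stable.

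The classes over a model $A$ are those of a new element of $D$, of a new element outside the predicates, and of a new element of a fibre over a point of $A$. The union of two models independent over a common submodel is a model, so NDOP holds. Only fibre classes can be orthogonal to a submodel, and a model dominated by an element of a fibre class has no new points in $D$. Thus $T_*$ is shallow, of depth two.

Call a set \emph{$\kappa$-meagre} if it is a union of $\kappa$ nowhere dense sets. The hypothesis of the next theorem is $\mathrm{MA}_\kappa$ for the poset adding $\kappa$ Cohen reals. It follows from $\mathrm{MA}+\kappa<2^\omega$, and it holds after adding more than $\kappa$ Cohen reals.

\begin{thm}\label{cohen}
Suppose that $\omega^\kappa$, with the product topology, is not $\kappa$-meagre. Then $T_*$ has a model of size $\kappa$ whose orbit is not $\kappa$-Borel. Hence $(\mathrm I)_\kappa$ and $(\mathrm O)_\kappa$ both fail.
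\end{thm}

\begin{proof}
The hypothesis implies $\kappa<2^\omega$. Choose distinct $z_j\in2^\omega$ for $j<\kappa$, and let $A_j=\{z_j\restriction n:n<\omega\}$. Consider the group $X=\prod_{j<\kappa}2^{A_j}$, with addition modulo $2$ and the product topology. Let $U$ be the subgroup of those $x$ for which there is $r:2^{<\omega}\to2$ such that each $x_j$ differs from $r\restriction A_j$ in finitely many places.

\begin{claim}
$U$ is not $\kappa$-Borel.
\end{claim}

\begin{proof}
Define $y\in X$ by $y_j(z_j\restriction n)=z_j(n)$. Suppose $r$ witnessed $y\in U$. Since $\kappa$ is uncountable, there would be $m$ and $i\ne j$ such that $z_i\restriction m=z_j\restriction m$ and both $y_i$ and $y_j$ agree with $r$ from level $m$ on. But $y_i$ and $y_j$ differ at the point where $z_i$ and $z_j$ split. So $y\notin U$.

Next, $U$ is the range of the continuous map $(r,(e_j)_j)\mapsto(r\restriction A_j+e_j)_j$, where $e_j$ ranges over the countable discrete set of finitely supported elements of $2^{A_j}$. The domain is homeomorphic to $\omega^\kappa$. Any finitely many $A_j$ are disjoint above some level, so the image of every non-empty open set is somewhere dense. Hence preimages of nowhere dense sets are nowhere dense, and $U$ is not $\kappa$-meagre.

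Every $\kappa$-Borel set differs from an open set by a $\kappa$-meagre set. If $U$ were $\kappa$-Borel, its complement would therefore be $\kappa$-meagre in some basic open set. Since $U$ is invariant under finite changes, the whole complement would be $\kappa$-meagre. Then $U+y$, and hence $U$, would be $\kappa$-meagre, a contradiction.
\end{proof}

For $x\in X$, define a model $M_x$ of $T_*$ as follows. Let $P_s=\{s\}\times2$, and let $D$ be the set of pairs $(j,e)$ with $e\in2^{A_j}$ finitely supported. The fibre over $((j,e),(s,\varepsilon))$ is a copy of $\kappa$ if $s\in A_j$ and $\varepsilon=x_j(s)+e(s)$, and a copy of $\omega$ otherwise. There are no other elements. By Lemma \ref{calculus}(1), a copy of $M_x$ on $\kappa$ is Borel in $x$.

An isomorphism $M_x\to M_0$ acts on each $P_s$ by adding some $r(s)$. It sends $(j,e)$ to some $(j,e')$, because $A_j$ is the set of $s$ at which $(j,e)$ has an uncountable fibre. Then $x_j+e+r\restriction A_j=e'$, so $x\in U$. Conversely, a witness $r$ for $x\in U$ defines an isomorphism by the same equation. Thus $U=\{x:M_x\cong M_0\}$, and $\Orb(M_0)$ is not $\kappa$-Borel.
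\end{proof}

With Corollary \ref{gap}, this shows that our range of cardinals is optimal.

\begin{cor}
Assume Martin's Axiom, and let $\kappa$ be regular. Then $(\mathrm I)_\kappa$ holds if and only if $\kappa\ge2^\omega$.
\end{cor}

Random reals have the opposite effect. For the basic properties of measure algebra extensions, see \cite{Ku}.

\begin{thm}\label{random}
Suppose $\kappa^\omega=\kappa$ in $V$, $\lambda>\kappa$, and $G$ is generic for the measure algebra of $2^\lambda$. Then in $V[G]$ all orbits of classifiable theories are $\kappa$-Borel, and $\cong_T$ is $\kappa$-Borel for every classifiable shallow $T$. If $\kappa$ is regular, then $(\mathrm I)_\kappa$ and $(\mathrm O)_\kappa$ hold in $V[G]$.
\end{thm}

\begin{proof}
Every subset of $\kappa$ in $V[G]$ lies in some $W=V[G\restriction S]$ with $S\in V$ and $|S|=\kappa$. Such a model $W$ satisfies $\kappa^\omega=\kappa$, and $V[G]$ is again an extension of $W$ by $\lambda$ random reals.

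\begin{claim}
In $V[G]$, $\kappa$ has the projection property.
\end{claim}

\begin{proof}
By the countable chain condition, $\cf(\kappa)>\omega$, and each countable subset of $\kappa$ is covered by one of the $\kappa$ countable sets in $V$. So it suffices to consider a $\kappa$-Borel set $B\subseteq2^\kappa\times2^\omega$. Enlarging the ground model, we may assume that $B$ has a code in $V$.

Given $x\in2^\kappa$ and a Borel probability measure $\mu$ on $2^\omega$, evaluate the code of the section $B_x$ in the measure algebra of $\mu$, reading $\kappa$-unions as suprema. Call the result $[B]_{x,\mu}$. Suprema are attained on countable subfamilies, so this value is absolute to inner models of ZFC containing the code, $x$ and $\mu$. If $y$ is $\mu$-random over such a model, then by induction on the code, $(x,y)\in B$ if and only if $y$ lies in that model's Borel representative of $[B]_{x,\mu}$.

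Let $\mathcal F$ be the family of maps $x\mapsto F(x\restriction d)$, where $d\in V$ is a countable subset of $\kappa$ and $F$ is a Borel function, coded in $V$, from $2^d$ to the probability measures on $2^\omega$. Then $|\mathcal F|\le\kappa$. We show that
\begin{equation}\label{proj}
\exists y\,(x,y)\in B\iff[B]_{x,\mu(x)}\ne0\text{ for some }\mu\in\mathcal F.
\end{equation}

Suppose the right side holds, and take $W\ni x$ as above. The measure $\mu(x)$ is the image of Lebesgue measure under a Borel map coded in $W$. So every set of positive $\mu(x)$-measure coded in $W$ contains a real of $V[G]$ which is $\mu(x)$-random over $W$. This gives the left side.

Conversely, let $(x,y)\in B$. In $V$, represent the bits of $x$ by measurable functions $\dot x_i:2^\lambda\to2$, and $y$ by a measurable $\dot y:2^\lambda\to2^\omega$. Let $\Sigma$ be the $\sigma$-algebra generated by the $\dot x_i$, and let $z\mapsto\mu_z$ be a regular conditional distribution of $\dot y$ given $\Sigma$. This map is $\Sigma$-measurable, so it is a Borel function of countably many $\dot x_i$. It therefore defines some $\mu\in\mathcal F$.

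A $\mu(x)$-null $G_\delta$ set coded in $V[x]$ is named by a $\Sigma$-measurable assignment $z\mapsto O_z$ with $\mu_z(O_z)=0$. The event $\dot y(z)\in O_z$ has probability $\int\mu_z(O_z)\,dz=0$. Hence $y$ is $\mu(x)$-random over $V[x]$, and $[B]_{x,\mu(x)}\ne0$. This proves (\ref{proj}).

It remains to see that the right side of (\ref{proj}) is $\kappa$-Borel. Fix $\mu\in\mathcal F$. We show by induction on the code that, for each clopen $C$, the $\mu(x)$-measure of $[B]_{x,\mu(x)}\cap C$ is Borel in $x$. Generators and complements are immediate. Let $B=\bigcup_{i<\kappa}B_i$. By the induction hypothesis, the distance in measure from $[B_i]$ to any clopen set is Borel in $x$. Approximating by clopen sets, we see that the measure of $C\cap\bigvee_{i\in e}[B_i]$ is Borel in $x$ for each finite $e\subseteq\kappa$. The required number is the supremum over $e$.
\end{proof}

By Lemma \ref{scott}, it remains to show that the sets $\Phi^\alpha_s(M)$ stabilize below $\kappa^+$. We use the familiar isomorphism of names argument. Take $W$ as above containing $M$ and $(\pi_s)_s$, and suppose that there is no stabilization. Then in $W$, for each $\alpha<\kappa^+$, there are a condition $p_\alpha$ and a name $\dot f_\alpha$ for an element of $\kappa^\omega$ such that
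$$p_\alpha\Vdash\dot f_\alpha\text{ codes a pair $(s,\nu)$ with }\nu\in\Phi^\alpha_s(M)\setminus\Phi^{\alpha+1}_s(M).$$
The other parameters of this statement lie in $W$, so permutations of the coordinates fix them. We may therefore assume that all $p_\alpha$ and $\dot f_\alpha$ are supported by one countable set of coordinates. There are only $\kappa^\omega=\kappa$ such pairs in $W$, and no pair can serve for two ordinals $\alpha$. This is a contradiction.

The last assertion follows from Fact \ref{hmv}(2) and Theorem \ref{deep}.
\end{proof}

Adding $\omega_2$ Cohen reals, or $\omega_2$ random reals, to a model of GCH gives:

\begin{cor}
If ZFC is consistent, then each of $(\mathrm I)_{\omega_1}$ and $(\mathrm O)_{\omega_1}$ is independent of $\mathrm{ZFC}+2^\omega=2^{\omega_1}=\omega_2$. So is the statement that all models of $T_*$ of size $\aleph_1$ have $\omega_1$-Borel orbits.
\end{cor}

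\section{Open questions}

\begin{enumerate}
\item Let $\kappa$ be regular with $2^\omega\le\kappa<\kappa^\omega$. Are all orbits of a classifiable deep theory $\kappa$-Borel?
\item Let $\kappa$ be singular. Can a theory which is not classifiable and shallow have a $\kappa$-Borel isomorphism relation?
\item For regular $\kappa<2^\omega$, does $(\mathrm I)_\kappa$ imply that the $\kappa$-Borel sets are closed under projection along $2^\omega$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BHHL} E. Bouscaren, B. Hart, E. Hrushovski and M. C. Laskowski, \emph{Non-locally modular regular types in classifiable theories}, arXiv:1910.11404.

\bibitem{BH} E. Bouscaren and E. Hrushovski, \emph{Classifiable theories without finitary invariants}, Ann. Pure Appl. Logic 142 (2006), 296--320.

\bibitem{FHK} S.-D. Friedman, T. Hyttinen and V. Kulikov, \emph{Generalized descriptive set theory and classification theory}, Mem. Amer. Math. Soc. 230 (2014), no. 1081.

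\bibitem{HHL} B. Hart, E. Hrushovski and M. C. Laskowski, \emph{The uncountable spectra of countable theories}, Ann. of Math. 152 (2000), 207--257.

\bibitem{HHL2} B. Hart, E. Hrushovski and M. C. Laskowski, \emph{Unique decomposition in classifiable theories}, J. Symbolic Logic 67 (2002), 61--68.

\bibitem{HMV} T. Hyttinen, M. Moreno and J. V\"a\"an\"anen, \emph{On Borel subsets of generalized Baire spaces}, arXiv:2507.15427 (2025).

\bibitem{Ku} K. Kunen, \emph{Random and Cohen reals}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 887--911.

\bibitem{MMR} F. Mangraviti and L. Motto Ros, \emph{A descriptive Main Gap Theorem}, J. Math. Log. 21 (2021); arXiv:1909.07841.

\bibitem{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Sc} D. Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in: The Theory of Models, North-Holland, 1965, 329--341.

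\bibitem{Sh220} S. Shelah, \emph{Existence of many $L_{\infty,\lambda}$-equivalent, non-isomorphic models of $T$ of power $\lambda$}, Ann. Pure Appl. Logic 34 (1987), 291--310.

\bibitem{Sh} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, second edition, North-Holland, 1990.

\bibitem{SB} S. Shelah and S. Buechler, \emph{On the existence of regular types}, Ann. Pure Appl. Logic 45 (1989), 277--308.

\end{thebibliography}

\end{document}
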